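\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sd}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\tK}{\tilde K}
\newcommand{\D}{\mathcal D}
\newcommand{\mm}{\mathsf m}
\newcommand{\ua}{\underline\alpha}
\newcommand{\zz}{\langle z\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\title[The singular Nirenberg problem with a degenerate nodal set]{Existence and non existence results for the singular Nirenberg problem with a degenerate nodal set}
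\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prescribed Gaussian curvature, conical singularities, sign-changing potentials, Morse index, resolution of singularities.}
\subjclass[2020]{35J20, 35B44, 35R01, 53C18}

\begin{document}

\begin{abstract}
We prescribe a sign-changing Gaussian curvature $K$ on a closed surface with conical singularities, in the supercritical regime. The known min-max theorems for the associated mean field equation require $\nabla K\ne0$ on the boundary of $\{K>0\}$. We remove this requirement for every real analytic $K$, and more generally whenever $K$ is analytic in some smooth chart around each point where the requirement fails. Under a topological condition on $\{K>0\}$, the equation is solvable for all values of the parameter outside a locally finite set. This set is explicit for ordinary singularities, and it is the classical one for Morse functions with no conical point at a critical zero. The main step is a quantization theorem at an arbitrary analytic zero of $K$, for solutions of bounded Morse index. Two polynomial examples on $\Sd$ show that new critical values do occur and that the known theorem is false if nondegeneracy is simply dropped.
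\end{abstract}

\maketitle

\section{Problem}

Let $(\Sigma,g)$ be a closed, connected, orientable surface, let $p_1,\dots,p_m\in\Sigma$ be distinct points with orders $\alpha_j>-1$, and let $K$ be a Lipschitz function. This paper deals with the equation
\begin{equation}\label{eq}
-\Delta_g u=\lambda\left(\frac{\tK e^u}{\int_\Sigma\tK e^u\,dV_g}-\frac1{|\Sigma|}\right),\qquad \tK=K\,e^{-4\pi\sum_j\alpha_jG(\cdot,p_j)},
\end{equation}
where $\lambda>0$ and $G$ is the Green function of $-\Delta_g$ with zero mean. Near $p_j$ the weight $\tK$ behaves like $\dist(\cdot,p_j)^{2\alpha_j}K$. We put $\alpha(p_j)=\alpha_j$, and $\alpha(q)=0$ at all other points.

The equation comes from a question of Troyanov \cite{Tr}: is $K$ the Gaussian curvature of a conformal metric with a conical singularity of order $\alpha_j$ at each $p_j$? On the sphere this is the singular Nirenberg problem. If $g$ is chosen with constant curvature in its conformal class, such metrics correspond to the solutions of \eqref{eq} with $\int_\Sigma\tK e^u>0$ and
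\[
\lambda=4\pi\chi(\Sigma,\ua),\qquad \chi(\Sigma,\ua)=\chi(\Sigma)+\textstyle\sum_j\alpha_j .
\]
Solutions with $\int_\Sigma\tK e^u>0$ are, up to additive constants, the critical points of
\[
I_\lambda(u)=\frac12\int_\Sigma|\nabla u|^2-\lambda\log\int_\Sigma\tK e^u\quad\text{on}\quad X=\Big\{u\in H^1(\Sigma):\int_\Sigma u=0,\ \int_\Sigma\tK e^u>0\Big\}.
\]
We work in the range $\lambda\in(8\pi k,8\pi(k+1))$, $k\ge1$, where $I_\lambda$ is unbounded below.

For $K>0$, blow-up is described in \cite{BrMe,LiSh,Li,BT}, and min-max solutions are found in \cite{BDM,MR,BM}. The sign-changing case was taken up by De Marchis and L\'opez-Soriano \cite{DL}. Let
\[
S^+=\{K>0\},\qquad \Gamma=\Big\{8\pi r+\sum_{p_j\in S^+}8\pi(1+\alpha_j)n_j:\ r\in\N\cup\{0\},\ n_j\in\{0,1\}\Big\}.
\]
Their main theorem solves \eqref{eq} on the round sphere, for $\alpha_j>0$ and $\lambda\notin\Gamma$, under four hypotheses:
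\begin{itemize}
\item[(H1)] $K$ changes sign;
\item[(H2)] $K$ is $C^{2,\alpha}$ near $\partial S^+$, and $\nabla K\neq0$ on $\partial S^+$;
\item[(H3)] no $p_j$ lies on $\partial S^+$;
\item[(H4)] $S^+$ has more than $k$ components, or one that is not simply connected.
\end{itemize}
When $k=1$ and the orders in $S^+$ are at most $1$, they can replace (H4) by
\begin{itemize}
\item[(H5)] $\lambda<8\pi(1+\alpha_j)$ for some $p_j\in S^+$.
\end{itemize}
De Marchis, L\'opez-Soriano and Ruiz \cite{DLR} proved compactness of the whole solution set and extended these results to general surfaces. Wu \cite{Wu} removed (H3) for positive orders. Perturbative results are in \cite{DDI}, and an application to systems is in \cite{PZ}. The compactness theorems of \cite{DL,DLR,Wu} all need (H2), because they follow Chen and Li \cite{CL} in moving planes across a smooth nodal curve. To our knowledge, even a nondegenerate saddle of $K$ at level zero has not been treated.

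\medskip

Here we allow the nodal set to have crossings, cusps, tangencies, isolated points and multiple branches. Call $q\in\partial S^+$ \emph{regular} if $K$ is $C^1$ near $q$ and $\nabla K(q)\ne0$. The remaining points of $\partial S^+$ form a compact set $\D$, which may be infinite. We assume:
\begin{itemize}
\item[(A1)] $S^+\neq\emptyset$, and $\alpha_j>0$ whenever $p_j\in\overline{S^+}$;
\item[(A2)] around each point of $\D$ there is a $C^\infty$ chart in which $K$ is real analytic.
\end{itemize}
Condition (A2) is empty under (H2). It holds for every real analytic $K$ and for every smooth Morse function. By Tougeron's finite determinacy theorem \cite{To}, it also holds for every smooth $K$ whose critical zeros have finite Milnor number.

To state the topological condition, let $\tK^+=\max\{\tK,0\}$ and
\[
J_\lambda=\{q\in\Sigma:\ \tK^+\le C\dist(\cdot,q)^d\text{ for some $C$ and some $d$ with }\lambda<4\pi(2+d)\}.
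\]
This set contains $\Sigma\setminus\overline{S^+}$ and the points $p_j$ in (H5). For a finite set $Z$ put $\delta_Z=\min\{1,\dist(\cdot,Z)\}$, with $\delta_\emptyset\equiv1$. We ask that
\begin{itemize}
\item[(A3)] at least one of the following holds:
\begin{itemize}
\item[(a)] there are a finite set $Z\subset J_\lambda$, a constant $c>0$ and a partition of $S^+$ into nonempty open sets $A_0,\dots,A_k$, such that $\dist(x,y)\ge c\,\delta_Z(x)$ for $x\in A_i$, $y\in A_j$, $i\ne j$;
\item[(b)] there is a smooth simple closed curve $\mathcal C\subset S^+\setminus\{p_1,\dots,p_m\}$ such that either $\Sigma\setminus\mathcal C$ is connected, or both of its components meet $J_\lambda$.
\end{itemize}
\end{itemize}
For example, (a) holds with $Z=\emptyset$ if $\overline{S^+}$ has more than $k$ components, and (b) holds if a simple closed curve in $S^+$ separates two points where $K<0$. Under (H1) and (H2), each of (H4) and (H5) implies (A3). Indeed, the components of $S^+$ then have disjoint closures, and one that is not simply connected has positive genus or at least two boundary circles. For (H5), take a small circle around $p_j$.

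\begin{theorem}\label{thm:geo}
Let $K$ satisfy {\rm(A2)}, let $k,m\ge1$ and let $p_1,\dots,p_m\in\Sigma\setminus\D$. There is a finite union $\mathcal P$ of affine hyperplanes of $\R^m$ with the following property. Suppose that $\ua\notin\mathcal P$, that $\lambda=4\pi\chi(\Sigma,\ua)$ lies in $(8\pi k,8\pi(k+1))$, and that {\rm(A1)} and {\rm(A3)} hold. Then $K$ is the Gaussian curvature of a metric conformal to $g$ with a conical singularity of order $\alpha_j$ at each $p_j$.
\end{theorem}

We deduce this from our main result, in which the position of the points $p_j$ is arbitrary.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)} and {\rm(A2)}, and let $k\geq1$. There is a finite set $\Lambda_k$ such that \eqref{eq} has a solution in $X$ for every $\lambda\in(8\pi k,8\pi(k+1))\setminus\Lambda_k$ for which {\rm(A3)} holds. The elements of $\pi^{-1}\Lambda_k$ are algebraic over $\Q(\alpha_1,\dots,\alpha_m)$.
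\end{theorem}

The exceptional set can often be written down. Call $q\in\D$ \emph{ordinary of order $d=d(q)$} if the first nonzero term of the Taylor series of $K$ at $q$ is a homogeneous polynomial $P$ of degree $d$ with $|P|+|\nabla P|>0$ on $\R^2\setminus\{0\}$. Such points are isolated in $\D$.

\begin{theorem}\label{thm:explicit}
Assume {\rm(A1)} and {\rm(A2)}, and let every point of $\D$ be ordinary. Set
\[
\Gamma^*=\Gamma+\Big\{\sum_{q\in\D}4\pi\big(2+d(q)+2\alpha(q)\big)n_q:\ n_q\in\{0,1\}\Big\}.
\]
If $\lambda\in(8\pi k,8\pi(k+1))\setminus\Gamma^*$ and {\rm(A3)} holds, then \eqref{eq} has a solution in $X$. In particular, Troyanov's problem is solvable when $4\pi\chi(\Sigma,\ua)$ is such a value.
\end{theorem}

\begin{remark}\rm
If $K$ is a Morse function and no $p_j$ lies in $\D$, then $\Gamma^*=\Gamma$. The case $\D=\emptyset$ already contains the existence theorems of \cite{DL} and, on orientable surfaces, those of \cite{DLR,Wu}. Even in that case, $C^{2,\alpha}$ is lowered to $C^1$, and (H5) becomes sufficient for all $k$ and all positive orders.
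\end{remark}

The next result shows that neither $\Gamma$ nor (H4) can be kept unchanged once (H2) is dropped.

\begin{theorem}\label{thm:non}
Let $\Sigma=\Sd\subset\R^3$ be the round sphere and let $m=0$.
\begin{itemize}
\item[(i)] For $K=x_3(1-x_3^2)$, equation \eqref{eq} is solvable for all $\lambda\in(8\pi,16\pi)$, and for no $\lambda\ge16\pi$.
\item[(ii)] For $K=\mathrm{Re}\,(x_1+ix_2)^3-(1-x_3)^3$, equation \eqref{eq} is solvable for all $\lambda\in(16\pi,20\pi)$, but not for $\lambda=20\pi$.
\end{itemize}
\end{theorem}

In both examples (H1), (H3) and (H4) hold, and (H2) fails only at the north pole. Both show that the bound $4\pi(2+d)$ in the definition of $J_\lambda$ is optimal. In the second, solutions blow up as $\lambda\uparrow20\pi$, although $20\pi\notin\Gamma$.

\medskip

The heart of the proof is a compactness theorem for solutions of bounded Morse index, Theorem \ref{thm:comp}. There are two obstacles. First, no bound on $\int|\tK|e^u$ is available. We use the index instead, and decompose a blowing-up sequence into a finite tree of bubbles and necks. Index bounds have been used for other Liouville problems in \cite{LMR,Ma}. Second, the bubbles solve Liouville equations with arbitrary polynomial weights, so they cannot be classified and their masses are not known individually. We use resolution of singularities to move the tree in such a way that all the rescaled weights stay almost constant. The resulting Pohozaev identities say that the total mass is a critical value of one of finitely many polynomials.

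The variational part follows the scheme of \cite{DM,BDM,DL}, combined with the vanishing moments of Bartolucci and Malchiodi \cite{BM}. We do not claim compactness without an index bound, nor that every element of $\Lambda_k$ is a true obstruction.

Section \ref{s2} collects the tools. Section \ref{s3} proves the compactness theorem, Section \ref{s4} studies the low sublevels of $I_\lambda$, and Section \ref{s5} proves the four theorems above.

\section{Notations and preliminaries}\label{s2}

We write $B_x(r)$ for the open ball with centre $x$ and radius $r$. The symbols $C$ and $c$ denote positive constants independent of the sequence index $n$, and $a\simeq b$ means $cb\le a\le Cb$. Subsequences are not relabelled.

Take an isothermal chart $g=e^\omega|dx|^2$ containing no $p_j$, except possibly at the origin. Subtracting from a solution of \eqref{eq} in $X$ a constant and $\lambda\psi$, where $\Delta\psi=e^\omega/|\Sigma|$, we get
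\begin{equation}\label{loc}
-\Delta u=Ve^u,
\end{equation}
with $V=|x|^{2\alpha}Ke^\phi$. Here $\alpha$ is the order at the origin, and $\phi$ is smooth and depends smoothly on $\lambda$. We only use charts with $\alpha\ge0$. Then $V$ is continuous and belongs to $W^{1,2}_{loc}$, and $u\in W^{2,p}_{loc}$ for all $p<\infty$.

\subsection{Stable solutions}
The \emph{index} of a solution of \eqref{loc} in $\Omega$ is the maximal dimension of a subspace of $H^1_0(\Omega)$ on which $\int(|\nabla\psi|^2-Ve^u\psi^2)$ is negative definite. It is invariant under conformal changes of variables. We call $u$ \emph{stable} in $\Omega$ if its index there is zero. The test functions in the next lemma are those used for $V\equiv1$ in \cite{Fa}.

\begin{lemma}\label{l:stable}
Let $a\in(0,1]$ and let $u$ be a stable solution of \eqref{loc} in $\Omega$. Then
\begin{equation}\label{cacc}
\int e^{2au}|\nabla u|^2\eta^2\le C_a\int e^{2au}|\nabla\eta|^2\qquad\text{for all }\eta\in C^1_c(\Omega).
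\end{equation}
If moreover $\Omega=B_0(1)$ and $\|V\|_{C^{0,1}}+\int_\Omega|V|^{-4a}\le C_0$, then $u\le C(a,C_0)$ in $B_0(1/2)$.
\end{lemma}

\begin{proof}
Test \eqref{loc} with $e^{2au}\eta^2$, and use stability with $\psi=e^{au}\eta$. This gives
\[
(2a-a^2)\int e^{2au}|\nabla u|^2\eta^2\le(2a-2)\int e^{2au}\eta\,\nabla u\cdot\nabla\eta+\int e^{2au}|\nabla\eta|^2,
\]
and \eqref{cacc} follows. Now let $\eta=\zeta^{1+2a}$, where $\zeta$ is a cut-off function equal to $1$ on $B_0(3/4)$. Test \eqref{loc} with $Ve^{2au}\eta^2$. By \eqref{cacc} and H\"older's inequality,
\[
A:=\int V^2e^{(1+2a)u}\eta^2\le C\int e^{2au}\zeta^{4a}\le CA^{\frac{2a}{1+2a}}\Big(\int|V|^{-4a}\Big)^{\frac1{1+2a}}.
\]
So $A$ and $\int e^{2au}\zeta^{4a}$ are bounded. By \eqref{cacc}, $e^{au}$ is bounded in $H^1(B_0(3/4))$. Hence $u^+$ and $\Delta u$ are bounded in $L^2(B_0(3/4))$, and the local maximum principle concludes the proof.
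\end{proof}

To check the integral condition we use van der Corput's sublevel estimate. If $f$ is bounded in $C^{D+1}(B_0(2))$ and $\max_{j\le D}|\nabla^jf|\ge c$ there, then
\begin{equation}\label{vdc}
\big|\{|f|<s\}\cap B_0(1)\big|\le Cs^{1/D}.
\end{equation}

\begin{lemma}\label{l:points}
Let $u$ have index at most $N$ in a bounded domain $\Omega$, with $Ve^u$ bounded. There is a set $P$ of at most $N$ points such that $u$ is stable in every ball $B_x(r)\subset\Omega$ with $4r\le\dist(x,P)$.
\end{lemma}

\begin{proof}
The radii of unstable balls are bounded below. Choose unstable balls one after another, each disjoint from the previous ones and with radius at most twice the infimum among such balls. The process stops after at most $N$ steps. Let $P$ be the set of centres. An unstable ball $B_x(r)$ meets a first chosen ball, whose radius is then at most $2r$. Thus $\dist(x,P)<3r$.
\end{proof}

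\subsection{Pohozaev identity and small mass}
Let $Y(x)=y+\tau x$, with $y\in\R^2$ and $\tau\in\R$, and let $\mu\in\R$. For a solution of \eqref{loc} define
\[
\mathcal J[Y,\mu]=(Y\cdot\nabla u)\nabla u-\tfrac12|\nabla u|^2Y+Ve^uY+(2\tau+\mu)\nabla u .
\]
This field is linear in $(Y,\mu)$, and a direct computation gives
\begin{equation}\label{poh}
\dive\mathcal J[Y,\mu]=(Y\cdot\nabla V-\mu V)e^u .
\end{equation}
In particular, if $|V|$, $u^+$ and $|\nabla u|$ are bounded on the boundary of a fixed ball $B$, then
\begin{equation}\label{poh2}
\Big|\int_BVe^u\Big|+\Big|\int_Be^u\,\nabla V\Big|\le C .
\end{equation}

\begin{lemma}[\cite{BrMe}]\label{l:small}
Let $-\Delta u_n=V_ne^{u_n}$ in a ball $B$, with $|V_n|\le C$, $u_n\le C$ on $\partial B$ and $\int_B|V_n|e^{u_n}\le\pi$. Then $u_n$ is uniformly bounded above in $B$.
\end{lemma}

Indeed, $u_n$ is the sum of a harmonic function bounded above and of a function $v_n$ vanishing on $\partial B$. By \cite[Theorem 1]{BrMe}, $e^{|v_n|}$ is bounded in $L^2(B)$, and so is $\Delta v_n$.

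\subsection{A consequence of resolution of singularities}
We use Hironaka's theorem in the following form \cite[\S4]{BiMi}. Let $F\not\equiv0$ be real analytic on a connected open set $\Omega\subset\R^p$. Then there are a real analytic manifold $\tilde\Omega$ and a proper surjective analytic map $\Theta:\tilde\Omega\to\Omega$ such that $F\circ\Theta$ is, in suitable local coordinates, a monomial times a nonvanishing function. By unique factorization, the same then holds for each factor of $F$.

\begin{lemma}\label{l:res}
Let $\mathcal F$ be a finite family of quotients of nonzero analytic functions on $\Omega$, and let $\Omega_0\subset\Omega$ be compact. Let $\Omega^*$ be the dense open set where no numerator or denominator vanishes. There is a finite family $\mathcal W$ of linear subspaces of $\R^{\mathcal F}$, defined over $\Q$, with the following property. Given $c_n\in\Omega_0\cap\Omega^*$ and $L_n\to+\infty$, there are a subsequence and $W\in\mathcal W$ such that:
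\begin{itemize}
\item[(i)] the distance of $(\log|f(c_n)|)_{f\in\mathcal F}$ from $W$ is $o(L_n)$;
\item[(ii)] for each $a\in W$ there are $\xi_n\in\R^p$ such that $\partial_{\xi_n}\log|f|(c_n)\to a_f$ for all $f\in\mathcal F$, and $\partial_{\xi_n}f(c_n)=o(1/L_n)$ for all $f\in\mathcal F$ with $f(c_n)$ bounded.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Hironaka's theorem to the product of all numerators and denominators. Cover $\Theta^{-1}(\Omega_0)$ by finitely many compact pieces of charts. In each chart, $f\circ\Theta$ is a nonvanishing function times a monomial $\eta^{A_f}$, where $A_f$ is a vector of integers. Along a subsequence, $c_n=\Theta(\eta_n)$ with $\eta_n$ in one fixed piece.

Consider only the coordinates $\eta^i$ which occur in the monomial of some numerator or denominator. They do not vanish at $\eta_n$. Put $b_n=(\log|\eta_n^i|)_i$, so that $\log|f(c_n)|=A_f\cdot b_n+O(1)$. We may assume that all the ratios $b_n^i/L_n$ and $A_f\cdot b_n/L_n$ converge in $[-\infty,+\infty]$. Set
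\[
W'=\{b:\ b^i=0\text{ if }b^i_n=o(L_n),\quad A_f\cdot b=0\text{ if }A_f\cdot b_n=o(L_n)\}
\]
and $W=\{(A_f\cdot b)_f:b\in W'\}$. Only finitely many spaces $W$ arise in this way. The linear forms defining $W'$ are $o(L_n)$ at $b_n$, which proves (i).

Given $b\in W'$, let $\xi_n$ be the image under $d\Theta$ of $\sum_ib^i\eta_n^i\partial_i$. If $b^i\ne0$, then $|\eta^i_n|\le e^{-cL_n}$. Therefore
\[
\partial_{\xi_n}\log|f|(c_n)=A_f\cdot b+O(e^{-cL_n}).
\]
If $f(c_n)$ is bounded, then either $A_f\cdot b=0$ or $|f(c_n)|\le e^{-cL_n}$. This proves (ii).
\end{proof}

\section{Estimates near the zeros of $K$ and a compactness result}\label{s3}

Adding a constant to a solution in $X$, we write \eqref{eq} as
\begin{equation}\label{norm}
-\Delta_gu=\tK e^u-\lambda/|\Sigma| .
\end{equation}
By the index of $u$ we mean that of the form $\int_\Sigma(|\nabla\psi|^2-\tK e^u\psi^2)$ on $H^1(\Sigma)$.

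\begin{theorem}\label{thm:comp}
Assume {\rm(A1)} and {\rm(A2)}, and let $N\in\N$. There is a finite set $\mathcal M\subset[4\pi,\infty)$ with the following property. Let $u_n$ solve \eqref{norm} with $\lambda=\lambda_n\to\lambda_0>0$ and have index at most $N$. Then either a subsequence converges uniformly to a solution, or $\lambda_0=\sum_{q\in S}\sigma(q)$ for a nonempty finite set $S\subset S^+\cup\D$, where
\begin{itemize}
\item $\sigma(q)=8\pi(1+\alpha(q))$ if $q\in S^+$;
\item $\sigma(q)\in\mathcal M$ if $q\in\D$;
\item $\sigma(q)=4\pi(2+d(q)+2\alpha(q))$ if $q\in\D$ is ordinary.
\end{itemize}
The set $\mathcal M$ does not depend on the orders of the points $p_j\notin\D$, and the elements of $\pi^{-1}\mathcal M$ are algebraic over $\Q(\ua)$.
\end{theorem}

We first prove a local statement, in the following setting. On $\overline{B_0(3)}$ let $K=\mathcal K\circ\Phi$. Here $\Phi$ is smooth, $\Phi(0)=0$, $|d\Phi-\mathrm{Id}|\le\frac12$, and $\mathcal K\not\equiv0$ is analytic on an open disc containing the image of $\Phi$. Let $\alpha\ge0$, and let $u_n$ be solutions of index at most $N$ of
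\[
-\Delta u_n=V_ne^{u_n},\qquad V_n=|x|^{2\alpha}Ke^{\phi_n},\qquad\|\phi_n\|_{C^{0,1}}\le C .
\]
Let $q\in\overline{B_0(1)}$ be an isolated blow-up point. By this we mean that $\sup_{B_q(r)}u_n\to+\infty$ for all $r>0$, while $u_n^+$ and $|\nabla u_n|$ are locally uniformly bounded in a punctured neighbourhood of $q$.

\begin{proposition}\label{p:local}
Along a subsequence, $u_n\to-\infty$ locally uniformly in a punctured neighbourhood of $q$, and $\int_{B_q(r)}V_ne^{u_n}\to\sigma$ for all small $r$. Moreover:
\begin{itemize}
\item[(i)] $\sigma$ lies in a finite subset of $[4\pi,\infty)$ depending only on $\mathcal K$, $\Phi$, $\alpha$ and $N$, whose elements divided by $\pi$ are algebraic over $\Q(\alpha)$;
\item[(ii)] if $q=0$ and $K=P+O(|x|^{d+1})$, where $P$ is a homogeneous polynomial of degree $d\ge0$ with $|P|+|\nabla P|>0$ off the origin, then $\sigma=4\pi(2+d+2\alpha)$.
\end{itemize}
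\end{proposition}

\begin{proof}
Fix $D\ge1$ such that at each point of $\overline{B_0(3)}$ some derivative of $K$ of order between $0$ and $D$ is nonzero. For $|x|\le2$ and $0<r\le1$ put
\[
\mm(x,r)=\max_{0\le j\le D}r^j|\nabla^jK(x)|,\qquad M(x,r)=(|x|+r)^{2\alpha}\,\mm(x,r).
\]
By the choice of $D$ and Taylor's formula,
\begin{equation}\label{m}
\mm(x,r)\ge cr^D,\qquad \mm(x,r)\simeq\mm(x',r')\quad\text{if }r\simeq r'\text{ and }|x-x'|=O(r).
\end{equation}
Hence, for small $r$, the functions $z\mapsto K(x+rz)/\mm(x,r)$ satisfy the hypotheses of \eqref{vdc} uniformly.

\medskip\noindent\textbf{Step 1:} A pointwise bound.

We may assume that the points given by Lemma \ref{l:points} converge. Let $P_n=\{z_n^1,\dots,z_n^I\}$, with $I\le N+1$ constant, consist of $q$ and of those points which tend to $q$. Put $\delta_n(x)=\dist(x,P_n)$. Fix $r_0>0$ so small that $B_q(4r_0)$ lies in the neighbourhood above and contains none of the other points. If $q\neq0$, we also require $8r_0<|q|$.

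For $x\in B_q(2r_0)\setminus P_n$ we have $|x|\ge\delta_n(x)$, and $u_n$ is stable in $B_x(\delta_n(x)/4)$. Rescale this ball to unit size and apply Lemma \ref{l:stable} with $4a<1/D$. We obtain
\begin{equation}\label{sup}
\delta_n(x)^2M(x,\delta_n(x))\,e^{u_n(x)}\le C,\qquad\text{and hence}\qquad|\Delta u_n|\le C\delta_n^{-2}.
\end{equation}

\medskip\noindent\textbf{Step 2:} A tree of scales.

A \emph{scale} is a sequence $v=(x_v,r_v)$, with the index $n$ omitted, such that $r_v\to0$ and $\delta_n(x_v)=O(r_v)$. We write $v\preceq v'$ if $r_v+|x_v-x_{v'}|=O(r_{v'})$. Two scales are identified if each precedes the other. We always pass to subsequences along which the finitely many ratios under consideration converge in $[0,\infty]$.

Let $T$ consist of a root $o$, with $x_o=0$ and $r_o=1$, and of the following scales:
\begin{itemize}
\item $(z^i_n,|z^i_n-z^j_n|)$ for $i\ne j$;
\item $(z^i_n,r_n)$, where $r_n\to0$ is one of the at most $D$ corners of the piecewise monomial function $\mm(z_n^i,\cdot)$;
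\item the \emph{leaves} $(z^i_n,\eps_n)$, where $\eps_n\to0$ is negligible with respect to all the radii above, and $\eps_n\sup_{B_q(r_0)}(e^{u_n}+|\nabla u_n|)\to0$.
\end{itemize}
The elements above a given one are totally ordered, so $T$ is a tree. Each $v\neq o$ has a parent $v^+$, and $\rho_v:=r_v/r_{v^+}\to0$.

Because of the scales of the first kind, each point of $P_n$ is at distance either $O(r_v)$ or at least $c\,r_{v^+}$ from $x_v$. Consequently the root has a single child $v_*$. Also, if $v\ne o$ is not a leaf, the points $\zeta_e=\lim(x_e-x_v)/r_v$, where $e$ runs over the children of $v$, are distinct. They are exactly the finite limits of points of $(P_n-x_v)/r_v$.

Put $i_v=1$ if $|x_v|=O(r_v)$, and $i_v=0$ otherwise. Because of the scales of the second kind, and since $q\in P_n$, there is $j_v\in\{0,\dots,D\}$ such that for $r_v\le r\le r_{v^+}$
\begin{equation}\label{power}
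\mm(x_v,r)\simeq\kappa_v(r/r_v)^{j_v},\qquad|x_v|+r\simeq b_v(r/r_v)^{i_v}.
\end{equation}
By \eqref{m} and induction from the root, we can take here
\[
\kappa_v=\prod_{v\preceq e\ne o}\rho_e^{\,j_e},\qquad b_v=\prod_{v\preceq e\ne o}\rho_e^{\,i_e}.
\]
Note that $b_v=r_v$ if $i_v=1$, and $b_v\ge r_{v^+}$ if $i_v=0$. Set
\[
d_v=j_v+2\alpha i_v,\qquad M_v=\kappa_vb_v^{2\alpha},\qquad U_v(z)=u_n(x_v+r_vz)+\log(r_v^2M_v).
\]
Thus $M_v=\rho_v^{d_v}M_{v^+}$ and $U_o=u_n$. For $v\ne o$, \eqref{sup} bounds $U_v^+$ and $|\Delta U_v|$ locally away from the points $\zeta_e$. At a leaf, $U_v\to-\infty$ and $\nabla U_v\to0$ locally uniformly in $\R^2$.

\medskip\noindent\textbf{Step 3:} The necks.

For $v\ne o$ write $x=x_v+e^{t+i\theta}$ and $t_v=\log r_v$. Define the neck
\[
\mathcal N_v(R)=\{t_v+R\le t\le t_{v^+}-R\},\qquad R\ge R_0,
\]
where $R_0$ is large and fixed. On the neck, $\delta_n(x)\simeq e^t$ and $|x|\simeq|x_v|+e^t$. The function $w=U_v+(2+d_v)(t-t_v)$ is bounded above there by \eqref{sup}, and it solves
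\[
-w_{tt}-w_{\theta\theta}=\mathcal Ve^w,\qquad\mathcal V=V_nM_v^{-1}e^{-d_v(t-t_v)} .
\]
We call a sequence $t_n$ \emph{deep} if $t_n-t_v\to\infty$ and $t_{v^+}-t_n\to\infty$. We write $o_R(1)$ for quantities whose modulus satisfies $\lim_{R\to\infty}\limsup_{n\to\infty}=0$.

Expand $K$ at $x_v$ to order $D$, and divide by $\kappa_ve^{j_v(t-t_v)}$. The term of degree $j_v$ does not depend on $t$. By \eqref{power} at $r=r_v$, the terms of lower degree are $O(e^{t_v-t})$. By \eqref{power} at $r=r_{v^+}$, those of higher degree are $O(e^{t-t_{v^+}})$. By \eqref{m}, the remainder is $O(e^t)$. The same bounds hold for first derivatives. Moreover $\partial_t\phi_n=O(e^t)$ and $\partial_t\log|x|=i_v+O(e^{t_v-t}+e^{t-t_{v^+}})$. So $\mathcal V$ is bounded in $C^{0,1}$, and
\[
|\mathcal V_t|\le C(e^{t_v-t}+e^{t-t_{v^+}}).
\]
Along a deep sequence the term of degree $j_v$ realizes $\mm(x_v,e^t)$. Hence no limit of $\mathcal V(t_n+\cdot,\cdot)$ vanishes identically. The function
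\[
\mathcal H_v(t)=\int_0^{2\pi}\Big(\tfrac12(w_t^2-w_\theta^2)+\mathcal Ve^w\Big)d\theta
\]
satisfies $\mathcal H_v'=\int\mathcal V_te^w\,d\theta$. Therefore
\begin{equation}\label{ham}
\mathop{\rm osc}_{\mathcal N_v(R)}\mathcal H_v\le Ce^{-R}.
\end{equation}

We claim that, after adding at most $N$ vertices to $T$,
\begin{equation}\label{neck}
\sup_{\mathcal N_v(R)}e^w=o_R(1)\qquad\text{for every }v\ne o.
\end{equation}
If \eqref{neck} fails, then $\max_\theta w(t_n,\theta)\ge-C$ along a subsequence, with $t_n$ deep. By Harnack's inequality, $w(t_n+\cdot,\cdot)$ subconverges in $C^1_{loc}(\R\times\mathbb S^1)$. The limit $w_\infty$ is bounded above. It is not constant, since the limit of $\mathcal V$ is not zero.

It follows that, for some $R$, $u_n$ is unstable in $\{|t-t_n|<R\}$ for all large $n$. Otherwise $w_\infty$ would satisfy \eqref{cacc} on the whole cylinder, and cut-off functions $\eta(t/R)$ with $R\to\infty$ would give $\nabla w_\infty=0$.

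We add the scale $(x_v,e^{t_n})$ to $T$. This preserves everything proved so far. The unstable annuli attached to different added scales are disjoint for large $n$, because $\delta_n\simeq e^{t_n}$ on each of them. So the process stops after at most $N$ additions, and the claim follows. The final number of vertices is bounded in terms of $N$ and $D$.

\medskip\noindent\textbf{Step 4:} We have $|\nabla u_n|\le C/\delta_n$ in $B_q(r_0)$.

Suppose that $A_n=\sup_{B_q(r_0)}\delta_n|\nabla u_n|\to\infty$. We show by induction from the leaves that, for each $v\neq o$,
\begin{equation}\label{ind}
\nabla U_v=o(A_n)\ \text{ locally away from the }\zeta_e,\qquad\sup_{\mathcal N_v(R_0)}|\mathcal H_v|=o(A_n^2).
\end{equation}
The first assertion gives $\mathcal H_v(t_v+R_0)=o(A_n^2)$, and then the second follows from \eqref{ham}. The first assertion is clear at a leaf.

Assume \eqref{ind} for all children of $v$. Up to constants, $U_v/A_n$ subconverges in $C^1_{loc}(\R^2\setminus\{\zeta_e\})$ to a harmonic function $h$ with $|\nabla h|\le1/\dist(\cdot,\{\zeta_e\})$. The holomorphic function $\partial_zh$ has at most simple poles and vanishes at infinity. Thus $h=\sum_e\beta_e\log|z-\zeta_e|$ up to a constant. For each child $e$ we have $A_n^{-2}\mathcal H_e(t_v-R)=\pi\beta_e^2+o_R(1)$, so $\beta_e=0$. This proves \eqref{ind}.

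Along a deep sequence, $w(t_n+\cdot,\cdot)/A_n$ subconverges, up to constants, to a harmonic function on the cylinder with bounded gradient. Such a function is $st$ plus a constant, and $\pi s^2=0$ by \eqref{ind}.

Now choose $x_n$ with $\delta_n(x_n)|\nabla u_n(x_n)|\ge A_n/2$. Since the gradients are bounded away from $q$, the pair $(x_n,\delta_n(x_n))$ is a scale. Along a subsequence, it lies at or below a leaf, or it is another vertex, or it lies deep in a neck. In each case we have shown that $\delta_n(x_n)|\nabla u_n(x_n)|=o(A_n)$, a contradiction.

\medskip\noindent\textbf{Step 5:} Slopes and masses.

Now $|\nabla w|\le C$ in the necks. By \eqref{neck}, along any deep sequence $\nabla w(t_n+\cdot,\cdot)$ subconverges to a constant $(s,0)$, and then $\mathcal H_v(t_n)\to\pi s^2$. Fix a subsequence along which the limit $s=s_v$ exists at the midpoint of each neck. By \eqref{ham}, all other limits in that neck equal $\pm s_v$. By the intermediate value theorem, they equal $s_v$. Hence, uniformly on $\mathcal N_v(R)$,
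\begin{equation}\label{slope}
\nabla w=(s_v,0)+o_R(1),\qquad\int_{B_{x_v}(e^t)}V_ne^{u_n}=\sigma_v+o_R(1),\qquad\sigma_v:=2\pi(2+d_v-s_v).
\end{equation}
On the same circles,
\begin{equation}\label{flux}
\int_{\partial B_{x_v}(e^t)}\mathcal J[x-x_v,d_v]\cdot\nu=\mathcal H_v(t)-\pi(2+d_v)^2=E_v+o_R(1),
\end{equation}
where
\[
E_v:=\frac{\sigma_v^2}{4\pi}-(2+d_v)\sigma_v.
\]
Let $h_v$ be the value of $U_v$ at a fixed point different from the $\zeta_e$. For $v=o$, take a fixed point of $B_q(r_0)\setminus\{q\}$. At the two ends of $\mathcal N_v(R_0)$, the function $w$ equals $h_v+O(1)$ and $h_{v^+}+O(1)$ respectively. So
\begin{equation}\label{height}
h_{v^+}-h_v=(s_v+o(1))\log(1/\rho_v).
\end{equation}

We may assume that each $h_v$ is bounded or tends to $-\infty$. Let $\mathcal A$ be the set of $v\ne o$ with $h_v$ bounded. Let $\mathcal E$ be the set of $e\neq o$ such that $v\preceq e$ for some $v\in\mathcal A$. Put $\omega_v=\sigma_v-\sum_{e^+=v}\sigma_e$. If $v\notin\mathcal A$, then $U_v\to-\infty$, so $\omega_v=0$ by \eqref{slope}. Therefore
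\begin{equation}\label{mass}
\sigma_e=\sum_{v\in\mathcal A,\ v\preceq e}\omega_v\qquad\text{for all }e\ne o.
\end{equation}
If $v\in\mathcal A$, then $s_v\le0$ by \eqref{height}, since $h_{v^+}\le C$. This means $\sigma_v\ge2\pi(2+d_v)\geq4\pi$. By induction from the leaves,
\[
\sigma_e\ge4\pi\ \text{ for }e\in\mathcal E,\qquad\sigma_e=0\ \text{ for }e\notin\mathcal E.
\]
For $e\notin\mathcal E$ we thus have $E_e=0$ and $s_e\ge2$. Then \eqref{neck} and \eqref{slope} give
\begin{equation}\label{empty}
\int_{\mathcal N_e(R)}e^w\,dt\,d\theta=o_R(1)\qquad\text{for }e\notin\mathcal E.
\end{equation}
If $\mathcal A$ were empty, we would get $\int_{B_q(r)}|V_n|e^{u_n}\le\pi$ for some $r$ and all large $n$. By Lemma \ref{l:small} there would be no blow-up. So $v_*\in\mathcal E$, and
\[
\sigma:=\sigma_{v_*}=\sum_{v\in\mathcal A}\omega_v\ge4\pi .
\]

\medskip\noindent\textbf{Step 6:} Moving the tree.

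Let $L_n=\max_{e\in\mathcal E}\log(1/\rho_e)$ and $\ell_e=\lim L_n^{-1}\log(1/\rho_e)$ for $e\in\mathcal E$. The vector $\ell$ is nonzero and has nonnegative entries. We claim that there is a linear subspace $W_0\subset\R^{\mathcal E}$ such that
\begin{equation}\label{key}
\ell\in W_0,\qquad\sum_{e\in\mathcal E}a_eE_e=0\quad\text{for all }a\in W_0.
\end{equation}
Moreover $W_0$ is defined over $\Q$. It belongs to a finite family that depends only on $\mathcal K$, $\Phi$ and the abstract tree $T$ with its labels $i_v$, $j_v$ and its subset $\mathcal A$.

Regard $y_v=\Phi(x_v)$ and $r_v$, for $v\ne o$, as independent variables, and put $y_o=0$. They range in a fixed compact set. Then $\rho_v$, $\kappa_v$ and $b_v$ are monomials in the radii, with integer exponents. Let $\mathcal F$ consist of the components of
\begin{equation}\label{list}
\rho_v,\quad r_v,\quad y_v,\quad\frac{y_v-y_{v^+}}{r_{v^+}},\quad\frac{y_v}{b_v},\quad\frac{r_v^{|\gamma|}\partial^\gamma\mathcal K(y_v)}{\kappa_v},\quad\frac{r_{v^+}^{|\gamma|}\partial^\gamma\mathcal K(y_v)}{\kappa_{v^+}}\qquad(v\neq o,\ |\gamma|\le D),
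\end{equation}
omitting those which vanish identically. All of them are bounded along our sequence, by \eqref{power} and the chain rule. Changing $x_v$ and $r_v$ by $o(r_v)$ does not affect the previous steps. So we may assume that the configuration lies in the set $\Omega^*$ of Lemma \ref{l:res}.

Let $W$ be given by that lemma, and let $W_0$ be its projection on the coordinates $\rho_e$, $e\in\mathcal E$. Part (i) of the lemma gives $\ell\in W_0$.

Fix $a\in W$, and denote by a dot the derivative along the vectors $\xi_n$ of part (ii). Only the centres and radii are varied; the functions $u_n$ and $V_n$ are not. We have $\dot\rho_v/\rho_v\to a_v$, where $a_v$ is the $\rho_v$-component of $a$. Hence the logarithmic derivatives of $r_v$, $\kappa_v$, $b_v$ and $M_v$ are bounded.

Call a quantity \emph{frozen} if it is bounded and its derivative is $o(1/L_n)$. The quantities \eqref{list} are frozen, and so are smooth functions of them. We have $x_v-x_{v^+}=B(x_v,x_{v^+})(y_v-y_{v^+})$ and $x_v=B(x_v,0)y_v$ for a smooth matrix function $B$. Also $\partial^\gamma K(x_v)$ is a combination of the $\partial^{\gamma'}\mathcal K(y_v)$ with $|\gamma'|\le|\gamma|$, with coefficients smooth in $x_v$. Consequently the following are frozen too:
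\[
x_v,\quad\frac{x_v-x_{v^+}}{r_{v^+}},\quad\frac{x_v}{b_v},\quad f_{v,\gamma}=\frac{r_v^{|\gamma|}\partial^\gamma K(x_v)}{\gamma!\,\kappa_v},\quad f^+_{v,\gamma}=\frac{r_{v^+}^{|\gamma|}\partial^\gamma K(x_v)}{\gamma!\,\kappa_{v^+}} .
\]

Define
\[
Y_v(x)=\dot x_v+\frac{\dot r_v}{r_v}(x-x_v),\qquad\mu_v=\frac{\dot M_v}{M_v},
\]
so that $Y_o=0$ and $\mu_o=0$. Fix $R\ge R_0$. Let $D_v=B_{x_v}(e^{-R}r_{v^+})$ and $\Omega_v=D_v\setminus\bigcup_{e^+=v}D_e$. Apply \eqref{poh} on each $\Omega_v$ and add up:
\begin{equation}\label{sum}
\sum_{v\ne o}\int_{\partial D_v}\mathcal J[Y_v-Y_{v^+},\mu_v-\mu_{v^+}]\cdot\nu=\sum_{v\neq o}\int_{\Omega_v}(Y_v\cdot\nabla V_n-\mu_vV_n)e^{u_n}.
\end{equation}

On the left hand side,
\[
Y_v-Y_{v^+}=\frac{\dot\rho_v}{\rho_v}(x-x_v)+r_{v^+}\Big(\frac{x_v-x_{v^+}}{r_{v^+}}\Big)^{\textstyle\cdot},\qquad\mu_v-\mu_{v^+}=d_v\frac{\dot\rho_v}{\rho_v}.
\]
The constant vector here is $o(r_{v^+})$, so it contributes $o(1)$ by Steps 1 and 4. By \eqref{flux}, the left hand side of \eqref{sum} equals $\sum_{e\in\mathcal E}a_eE_e+o_R(1)$.

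For the right hand side, write $x=x_v+r_vz$ and $\zz=1+|z|$, so that $\rho_v\zz\le1$ on $D_v$. Differentiating at fixed $z$ gives $\dot x=Y_v(x)$. Therefore
\[
\frac{Y_v\cdot\nabla V_n-\mu_vV_n}{M_v}=\Big(\frac{K(x)}{\kappa_v}\,\Big|\frac x{b_v}\Big|^{2\alpha}e^{\phi_n(x)}\Big)^{\textstyle\cdot}.
\]
Put $\Xi=o(1/L_n)+\rho_v\zz$. Taylor's formula reads
\[
\frac{K(x)}{\kappa_v}=\sum_{|\gamma|\le j_v}f_{v,\gamma}z^\gamma+\sum_{j_v<|\gamma|\le D}f^+_{v,\gamma}\,\rho_v^{|\gamma|-j_v}z^\gamma+\frac{\mathcal R(x_v,r_vz)}{\kappa_v},
\]
where the remainder $\mathcal R(x,h)$ satisfies $|\mathcal R|+|\nabla_x\mathcal R|+|h||\nabla_h\mathcal R|\le C|h|^{D+1}$. By \eqref{m} and \eqref{power}, $(r_v\zz)^D\le C\kappa_v\zz^{j_v}$. Also $r_v\le\rho_v$. Hence $K(x)/\kappa_v$ is $O(\zz^{j_v})$, and its derivative is $O(\zz^{j_v}\Xi)$.

Next, the derivative of $\phi_n(x)$ is $O(|Y_v|)=O(\Xi)$. The derivative of $x/b_v=x_v/b_v+(r_v/b_v)z$ is also $O(\Xi)$, because $r_v/b_v$ is either identically $1$ or at most $\rho_v$. Altogether,
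\[
|Y_v\cdot\nabla V_n-\mu_vV_n|\le CM_v\zz^{d_v}\big(1+b_v/|x|\big)\,\Xi\qquad\text{a.e. in }\Omega_v,
\]
with $C$ independent of $R$.

On $\Omega_v\cap\{|z|\le e^{R_0}\}$ we have $U_v\le C(R)$ and $\Xi\to0$, and $b_v/|x|$ is bounded in $L^1(dz)$. So this region contributes $o(1)$. The rest of $\Omega_v$ lies in the neck, where $b_v\le C|x|$. It contributes at most
\[
C\int_{t_v+R_0}^{t_{v^+}-R}\!\!\int_0^{2\pi}\big(o(1/L_n)+e^{t-t_{v^+}}\big)e^w\,d\theta\,dt\le o(1)+Ce^{-R}.
\]
Here we used $w\le C$, together with the bound $L_n$ on the length of the neck if $v\in\mathcal E$, and \eqref{empty} if $v\notin\mathcal E$. Letting $n\to\infty$ and then $R\to\infty$ in \eqref{sum}, we obtain \eqref{key}.

\medskip\noindent\textbf{Step 7:} Proof of (i).

Use \eqref{mass} to regard each $\sigma_e$ as a linear function of $\omega\in\R^{\mathcal A}$. Consider the polynomial
\[
E(\omega,a)=\sum_{e\in\mathcal E}a_e\Big(\frac{\sigma_e(\omega)^2}{4\pi}-(2+d_e)\sigma_e(\omega)\Big)\qquad\text{on }\R^{\mathcal A}\times W_0.
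\]
We evaluate it at the actual masses $\omega$. Add up \eqref{height} along the path from $v\in\mathcal A$ to the root. Since $h_v$ is bounded, we get
\[
\partial_{\omega_v}E(\omega,\ell)=-\sum_{v\preceq e\ne o}\ell_es_e=-\lim_{n\to\infty}\frac{h_o}{L_n}=:\tau .
\]
The number $\tau$ does not depend on $v$. By \eqref{key}, $E(\omega,\ell)=0$. Euler's identity then yields
\[
\tau\sigma=\sum_{v\in\mathcal A}\omega_v\,\partial_{\omega_v}E(\omega,\ell)=E(\omega,\ell)+\sum_{e\in\mathcal E}\ell_e\frac{\sigma_e^2}{4\pi}>0 .
\]
So $\tau>0$ and $h_o\to-\infty$. Thus $u_n\to-\infty$ locally uniformly in $B_q(r_0)\setminus\{q\}$. Together with \eqref{slope} for $v_*$, this gives $\int_{B_q(r)}V_ne^{u_n}\to\sigma$ for $r<r_0$.

Finally, consider on $\R^{\mathcal A}\times W_0$ the polynomial
\[
Q(\omega',a)=\sum_{v\in\mathcal A}\omega'_v-E(\omega',a).
\]
At the point $(\omega,\ell/\tau)$, its derivatives in $\omega'$ vanish by the definition of $\tau$, and those in $a$ vanish by \eqref{key}. Its value there is $\sigma$. So $\sigma$ is a critical value of $Q$.

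A polynomial has finitely many critical values, even over $\mathbb C$. There are finitely many labelled trees, and finitely many spaces $W_0$ for each, so only finitely many polynomials $Q$ occur. Moreover, $\pi^{-1}Q(\pi\omega',a)$ is defined over $\Q(\alpha)$. Its complex critical values form a finite set invariant under $\mathrm{Aut}(\mathbb C/\Q(\alpha))$, so they are algebraic over $\Q(\alpha)$. This proves (i).

\medskip\noindent\textbf{Step 8:} Proof of (ii).

Put $d'=d+2\alpha$. We can take $x_{v_*}=0$, and $d_{v_*}=d'$ because $\mm(0,r)\simeq r^d$. We claim that
\begin{equation}\label{dyadic}
\int_{\{r<|x|<2r\}}|x|^{d'}e^{u_n}\le C\qquad\text{for all $n$ and all }r<r_0/2.
\end{equation}
Otherwise these integrals diverge along some $r_n\to0$. The function $U(z)=u_n(r_nz)+(2+d')\log r_n$ solves \eqref{loc}, with a weight that subconverges to $c|z|^{2\alpha}P(z)$ in $W^{1,\infty}_{loc}(\R^2\setminus\{0\})$. By Steps 1 and 4, $U^+$ and $|\nabla U|$ are locally bounded outside a finite set.

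Around any point of $\{1\le|z|\le2\}$ choose a small ball $B$ whose boundary avoids this set. On $B$, either the weight or one of its directional derivatives has a fixed sign and stays away from zero. So $\int_Be^U\le C$ by \eqref{poh2}. A finite covering gives a contradiction, and \eqref{dyadic} follows.

We have $|x\cdot\nabla V_n-d'V_n|\le C|x|^{d'+1}$. By \eqref{poh} and \eqref{dyadic}, the flux of $\mathcal J[x,d']$ through $\partial B_0(r)$ is $O(r)$. Then \eqref{flux} gives $E_{v_*}=0$. Since $\sigma\neq0$, this means $\sigma=4\pi(2+d')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
By (A2), each point of $\D$ is the centre of an isothermal chart as in Proposition \ref{p:local}, after shrinking the analytic chart and composing it with a linear map. Here $\mathcal K\not\equiv0$ because $\D\subset\partial S^+$. Cover $\D$ by the unit balls of finitely many such charts. Let $\mathcal M$ be the union of the corresponding finite sets.

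\smallskip\noindent\textbf{Step 1:} The blow-up set is finite.

Near each point of $\overline{S^+}$, a small negative power of $|K|$ is integrable. Apply Lemmas \ref{l:points} and \ref{l:stable} in finitely many charts. Along a subsequence, $u_n$ is locally bounded above in a neighbourhood of $\overline{S^+}$ with finitely many points removed.

In $\Sigma\setminus\overline{S^+}$ the function $u_n$ is subharmonic. For all but finitely many small $\eps>0$, the maximum principle bounds it above in $\{\dist(\cdot,S^+)>\eps\}$. So, along a further subsequence, there is a finite set $S\subset\overline{S^+}$ such that $u_n$ is locally bounded above in $\Sigma\setminus S$ and blows up at each point of $S$.

If $S=\emptyset$, then $u_n$ minus its mean is bounded in $W^{2,p}$ for some $p>1$. The mean is bounded as well, since $\int\tK e^{u_n}=\lambda_n\to\lambda_0>0$. This is the first alternative. From now on let $S\ne\emptyset$.

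\smallskip\noindent\textbf{Step 2:} The gradients are locally bounded in $\Sigma\setminus(S\cup\{p_1,\dots,p_m\})$.

We use a smooth version of the Kato inequality argument of \cite{DLR}. The function $f(t)=-\log(1+e^{-t})$ is concave, with $f'=1/(1+e^t)$. Hence
\[
-\Delta_gf(u_n)\ge-|\tK|-\lambda_n/|\Sigma|.
\]
The left hand side has zero mean, so it is bounded in $L^1$. By Green's formula, $\nabla f(u_n)$ is bounded in $L^1$. Thus $\nabla u_n$ is bounded in $L^1_{loc}(\Sigma\setminus S)$, and interior estimates give the claim.

\smallskip\noindent\textbf{Step 3:} The set $S$ contains no regular point of $\partial S^+$.

Centre an isothermal chart at such a point, with $\nabla K(0)$ a positive multiple of $e_1$. Then $Kx_1/|x|^2\ge-o(1)$ as $x\to0$. So in a small ball $B$,
\[
\partial_1V_n=|x|^{2\alpha}e^{\phi_n}\Big(\partial_1K+K\partial_1\phi_n+2\alpha\frac{Kx_1}{|x|^2}\Big)\ge c|x|^{2\alpha}.
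\]
By \eqref{poh2}, $\int_B|x|^{2\alpha}e^{u_n}\le C$. Hence $\int_{B_0(r)}|V_n|e^{u_n}\le Cr$, and Lemma \ref{l:small} excludes blow-up.

\smallskip\noindent\textbf{Step 4:} Conclusion.

Proposition \ref{p:local} applies at each $q\in S$. At ordinary points we also apply part (ii), in a chart centred at $q$. At points of $S^+$ we absorb $\log K$ in $\phi_n$ and apply part (ii) with $d=0$. By Step 2, $u_n\to-\infty$ almost everywhere on $\Sigma$. By dominated convergence, no mass remains away from $S$. Therefore $\lambda_0=\lim\int\tK e^{u_n}=\sum_{q\in S}\sigma(q)$.
\end{proof}

\section{Low sublevels of $I_\lambda$}\label{s4}

In this section $\lambda\in(8\pi k,8\pi(k+1))$ is fixed, and (A1) and (A3) hold. For $u\in X$ put $f_u=\tK^+e^u/\int_\Sigma\tK^+e^u$.

\subsection{A map from low sublevels}
We begin with a scale invariant improvement of the Moser--Trudinger inequality, in the spirit of \cite{MR,BM}. Its proof uses the classical duality with the logarithmic energy \cite{CaLo}; see \cite{AHWZ} for a recent use of this duality with singular weights.

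\begin{lemma}\label{l:MT}
Let $Z\subset J_\lambda$ be finite, $0<\kappa<8\pi/\lambda$ and $0<\eps<\frac12$. Then $I_\lambda$ is bounded below on the set of $u\in X$ such that
\[
\int_{B_x(\eps\delta_Z(x))}f_u\le\kappa\qquad\text{for all }x\in S^+\setminus Z.
\]
\end{lemma}

\begin{proof}
Write $f=f_u$, $\delta=\delta_Z$, $B^x=B_x(\eps\delta(x))$ and $\beta=\lambda/4\pi$. By (A1) and the definition of $J_\lambda$, we have $\tK^+\le C\delta^d$ for some $d>\beta-2$. Note that
\[
\log\int\tK e^u\le\log\int\tK^+e^u=\int fu-\int f\log\frac f{\tK^+},
\]
and that
\[
\int fu\le\frac1{2\lambda}\int|\nabla u|^2+\frac\lambda2\iint G(x,y)f(x)f(y).
\]
Moreover $2\pi G(x,y)\le C-\log\delta(x)+\log^+\frac{\eps\delta(x)}{\dist(x,y)}$. Put
\[
U(x)=\beta\int_{B^x}\log\frac{\eps\delta(x)}{\dist(x,y)}\,f(y)\,dV_g(y).
\]
These inequalities and Jensen's inequality give
\[
\frac{I_\lambda(u)}\lambda\ge\int f\log\frac f{\tK^+\delta^{-\beta}e^U}-C\ge-\log\int_{S^+}\delta^{d-\beta}e^U-C .
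\]
The measure $f/\kappa$ has mass at most one on $B^x$. So, by Jensen's inequality again,
\[
e^{U(x)}\le1+\frac1\kappa\int_{B^x}\Big(\frac{\delta(x)}{\dist(x,y)}\Big)^{\beta\kappa}f(y)\,dV_g(y).
\]
The function $\delta^{d-\beta}$ is integrable and at most $\delta^{-2}$. Also $\delta(x)\simeq\delta(y)$ for $y\in B^x$, and $\beta\kappa<2$. Integrating first in $x$, we find $\int_{S^+}\delta^{d-\beta}e^U\le C$.
\end{proof}

We now define a compact set $\mathcal Y\subset S^+\setminus\{p_1,\dots,p_m\}$ and a bounded map $\Pi:S^+\setminus Z\to\R^\nu$, with $\nu\le2k$.

In case (a), let $\nu=k$. Let $\Pi$ send $A_0,\dots,A_k$ to the vertices of a regular simplex centred at $0$. Let $\mathcal Y$ consist of one point in each $A_i$.

In case (b), let $\nu=2k$ and $\mathcal Y=\mathcal C$. If $\Sigma\setminus\mathcal C$ is connected, take $Z=\emptyset$ and a simple closed curve crossing $\mathcal C$ once. Otherwise, let $Z$ consist of one point of $J_\lambda$ on each side, and take a simple arc joining these two points and crossing $\mathcal C$ once. Choose a collar of this curve or arc, shaped like a circular sector near $Z$. Let $\vartheta:\Sigma\setminus Z\to\mathbb S^1\subset\mathbb C$ be a smooth map which winds once across the collar and equals $1$ outside it, with $|\nabla\vartheta|\le C/\delta_Z$. It has degree $\pm1$ on $\mathcal C$. After multiplying it by $e^{i\psi}$ for a suitable $\psi\in C^\infty(\Sigma)$, it maps $\mathcal C$ diffeomorphically onto $\mathbb S^1$. Set $\Pi=(\vartheta,\vartheta^2,\dots,\vartheta^k)$.

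In both cases we define the continuous map
\[
\Psi:X\to\R^\nu,\qquad\Psi(u)=\int_{S^+}\Pi\,f_u\,dV_g .
\]

\begin{proposition}\label{p:from}
$I_\lambda$ is bounded below on $\Psi^{-1}(0)$. In other words, $\Psi$ maps low sublevels into $\R^\nu\setminus\{0\}$.
\end{proposition}

\begin{proof}
Let $\Psi(u)=0$, and fix $\kappa$ with $\frac1{k+1}<\kappa<\frac{8\pi}\lambda$. In case (a), each $A_i$ has $f_u$-mass $\frac1{k+1}$. For $\eps<c$, the ball $B_x(\eps\delta_Z(x))$ meets only one $A_i$. In case (b), the vanishing of the moments gives
\[
\int\Big|\sum_{j=0}^k\vartheta(y)^j\vartheta(x)^{-j}\Big|^2f_u(y)\,dV_g(y)=k+1 .
\]
The squared modulus is at least $(k+1)^2-C\eps$ on $B_x(\eps\delta_Z(x))$. So in both cases Lemma \ref{l:MT} applies, with a small $\eps$ independent of $u$.
\end{proof}

\subsection{A map into low sublevels}
Let $\mathcal B$ be the convex hull of $\Pi(\mathcal Y)$. It has two properties. First, $0$ is an interior point. Second, each $b\in\partial\mathcal B$ equals $\int\Pi\,d\varsigma_b$ for a unique probability measure $\varsigma_b$ on $\mathcal Y$, and this measure is supported in at most $k$ points.

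These facts are clear in case (a). In case (b) they are a classical result of Carath\'eodory, whose proof we recall. A nonzero real trigonometric polynomial with zero mean takes both signs, so $0$ is interior. A supporting hyperplane at $b$ gives a nonzero, nonnegative trigonometric polynomial of degree at most $k$. It vanishes on the support of every measure representing $b$, and it has at most $k$ zeros. A Vandermonde system then determines the weights.

By uniqueness and compactness, $b\mapsto\varsigma_b$ is weakly continuous.

\begin{proposition}\label{p:into}
For each $L>0$ there is a continuous map $\varphi:\mathcal B\to X$ such that
\begin{equation}\label{bdry}
I_\lambda(\varphi(b))<-L\quad\text{and}\quad|\Psi(\varphi(b))-b|<|b|\qquad\text{for all }b\in\partial\mathcal B.
\end{equation}
\end{proposition}

\begin{proof}
We use the test functions of \cite{DM}, with a weight. For $b\in\partial\mathcal B$ and $\mu$ large, let
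\[
\psi_b(x)=\log\int_{\mathcal Y}\frac{\mu^2}{(1+\mu^2\dist(x,y)^2)^2}\,\frac{d\varsigma_b(y)}{\tK(y)} .
\]
With $r(x)=\dist(x,\supp\varsigma_b)$, we have $|\nabla\psi_b|\le\min\{2\mu,4/r\}$ and $\psi_b\le-2\log\mu-4\log r+C$. Hence $\int|\nabla\psi_b|^2\le32\pi k\log\mu+C$, and the mean of $\psi_b$ is at most $-2\log\mu+C$.

As $\mu\to\infty$, uniformly in $b$,
\[
\int\tK e^{\psi_b}\to\pi,\qquad\int\tK^+e^{\psi_b}\to\pi,\qquad\int\Pi\,\tK^+e^{\psi_b}\to\pi b .
\]
Let $\varphi(b)$ be $\psi_b$ minus its mean. Then $I_\lambda(\varphi(b))\le(16\pi k-2\lambda)\log\mu+C$, so \eqref{bdry} holds for large $\mu$. We extend $\varphi$ to $\mathcal B$ as in \cite{DL}. Fix $b_0\in\partial\mathcal B$, and for $t\in[0,1]$ let $\varphi(tb)$ be $\log(te^{\psi_b}+(1-t)e^{\psi_{b_0}})$ minus its mean.
\end{proof}

\section{Proofs of Theorems \ref{thm:geo}, \ref{thm:main}, \ref{thm:explicit} and \ref{thm:non}}\label{s5}

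To apply Theorem \ref{thm:comp} we need Struwe's monotonicity trick \cite{St} together with an index bound, as in \cite{LMR}. We obtain this by a Galerkin approximation and two facts in finite dimension.

The first is the index estimate of Lazer and Solimini \cite{LaSo}. Let $F$ be a smooth function with compact sublevels on an open subset of a Euclidean space. Let $c$ be its min-max level over the maps from a $\nu$-dimensional ball with given boundary values, and assume that $c$ exceeds the maximum of $F$ on the boundary. Then $F$ has a critical point at level $c$ whose Hessian has at most $\nu$ negative eigenvalues.

The second is a consequence of the \L ojasiewicz gradient inequality \cite[\S6]{BiMi}. If $F$ is analytic and $\nabla F(u)=0$, then $|F(u')-F(u)|=o(|\nabla F(u')|)$ as $u'\to u$.

\begin{proposition}\label{p:approx}
Let $\lambda_0\in(8\pi k,8\pi(k+1))$, and assume {\rm(A1)} and {\rm(A3)} for $\lambda=\lambda_0$. Then there are $\lambda_n\to\lambda_0$ and solutions of \eqref{norm} with $\lambda=\lambda_n$ of index at most $2k+1$.
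\end{proposition}

\begin{proof}
Put $\|u\|=\|\nabla u\|_{L^2}$, $s_0=1/\lambda_0$ and
\[
F_s(u)=sI_{1/s}(u)=\frac s2\|u\|^2-\log\int\tK e^u .
\]
By Proposition \ref{p:from}, $c_0=\inf_{\Psi^{-1}(0)}F_{s_0}>-\infty$. Let $H_j$ be the span of the first $j$ nonconstant eigenfunctions of $\Delta_g$. On $X\cap H_j$, the function $F_s$ is analytic and has compact sublevels.

Take $\varphi$ from Proposition \ref{p:into} with $L$ large. Projecting it on $H_{j_0}$ for a large $j_0$, we may assume that $\varphi(\mathcal B)\subset X\cap H_{j_0}$. For all small $\eps>0$, we have $F_s\circ\varphi<c_0-1$ on $\partial\mathcal B$ for $s\in[s_0,s_0+\eps]$. For such $s$ and $j\geq j_0$, set
\[
c_j(s)=\inf\Big\{\max_{\mathcal B}F_s\circ\gamma:\ \gamma\in C(\mathcal B,X\cap H_j),\ \gamma=\varphi\text{ on }\partial\mathcal B\Big\}.
\]
By \eqref{bdry} and degree theory, each $\Psi\circ\gamma$ has a zero. So $c_0\le c_j(s)\le C$, with $C$ independent of $j$. Since $c_j$ is nondecreasing, there is $s_j\in(s_0,s_0+\eps)$ at which it is differentiable, with $c_j'(s_j)\le C/\eps$.

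For $s>s_j$ let $u^s$ be a critical point of $F_s|_{H_j}$ at level $c_j(s)$, with at most $\nu$ negative eigenvalues. These points lie in the compact set $\{F_{s_0}\le C\}\cap H_j$. Along a sequence $s\downarrow s_j$, they converge to a critical point $u_j$ of $F_{s_j}|_{H_j}$ at level $c_j(s_j)$, again with at most $\nu$ negative eigenvalues. The gradient of $F_{s_j}|_{H_j}$ at $u^s$ is $(s_j-s)u^s$. So the \L ojasiewicz inequality gives
\[
c_j(s)-c_j(s_j)=\frac{s-s_j}2\|u^s\|^2+F_{s_j}(u^s)-F_{s_j}(u_j)=\frac{s-s_j}2\|u_j\|^2+o(s-s_j).
\]
Hence $\|u_j\|^2=2c_j'(s_j)\le C/\eps$.

Now let $j\to\infty$. Along a subsequence, $s_j\to s\in[s_0,s_0+\eps]$ and $u_j\rightharpoonup u$. By the Moser--Trudinger inequality, $e^{u_j}\to e^u$ in every $L^p$, $p<\infty$. The bound on $c_j$ gives $\int\tK e^{u_j}\ge e^{-C}$, so $u\in X$. The first and second derivatives of $F_{s_j}$ at $u_j$ converge on each fixed $H_i$. By density, $F_s'(u)=0$, and $F_s''(u)$ has index at most $\nu$.

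With $\varrho=\tK e^u/\int\tK e^u$ we have
\[
F_s''(u)[\psi,\psi]=s\|\psi\|^2-\int\varrho\psi^2+\Big(\int\varrho\psi\Big)^2 .
\]
This expression does not change if a constant is added to $\psi$. On the hyperplane $\{\int\varrho\psi=0\}$ of $H^1(\Sigma)$, it is $s$ times the form which defines the index in Section \ref{s3}. So $u$ gives a solution of \eqref{norm} with $\lambda=1/s$ and index at most $\nu+1\le2k+1$. Finally, let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:explicit}]
Let $\mathcal M$ be given by Theorem \ref{thm:comp} with $N=2k+1$. Let $\Lambda_k$ be the set of numbers in $(8\pi k,8\pi(k+1))$ of the form
\begin{equation}\label{Lam}
\gamma+\sigma_1+\dots+\sigma_i,\qquad\gamma\in\Gamma,\quad i\ge0,\quad\sigma_1,\dots,\sigma_i\in\mathcal M .
\end{equation}
This set is finite, and it has the stated algebraic property. If $\lambda_0\notin\Lambda_k$, the solutions given by Proposition \ref{p:approx} cannot fall under the second alternative of Theorem \ref{thm:comp}. So they subconverge to a solution of \eqref{norm} with $\lambda=\lambda_0$. Subtracting its mean, we get a solution of \eqref{eq} in $X$.

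If all points of $\D$ are ordinary, the second alternative forces $\lambda_0\in\Gamma^*$. The same argument then proves Theorem \ref{thm:explicit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
The hypotheses are conformally invariant, so we may take $g$ of constant curvature. No $p_j$ lies in $\D$, so $\mathcal M$ does not depend on $\ua$. By \eqref{Lam}, the condition $4\pi\chi(\Sigma,\ua)\in\Lambda_k$ implies one of finitely many affine equations in $\ua$. In each of them, every $\alpha_j$ has coefficient $\pm4\pi$, so each defines a hyperplane. Outside these hyperplanes Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
By the identity of Kazdan and Warner \cite{KW}, every solution of $\Delta u=c-he^u$ on $\Sd$ satisfies $\int e^u\,\nabla h\cdot\nabla x_3=(2-c)\int e^uhx_3$. For \eqref{eq} this reads
\[
\int_{\Sd}\mathcal Q\,e^u=0,\qquad\mathcal Q=\nabla K\cdot\nabla x_3+\Big(\frac\lambda{4\pi}-2\Big)Kx_3 .
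\]
Let $q$ be the north pole.

(i) Here $\mathcal Q=(1-x_3^2)\big(1+(\frac\lambda{4\pi}-5)x_3^2\big)$. It is positive almost everywhere if $\lambda\ge16\pi$, so there is no solution in that range.

On the other hand, $\D=\{q\}$, and $q$ is ordinary of order $2$. For $\lambda<16\pi$ both poles belong to $J_\lambda$, and a parallel in the upper hemisphere separates them. So (A3)(b) holds, and Theorem \ref{thm:explicit} gives a solution for $\lambda\in(8\pi,16\pi)$.

(ii) The homogeneous cubic $P=\mathrm{Re}\,(x_1+ix_2)^3$ satisfies $\nabla P\cdot\nabla x_3=-3Px_3$ on $\Sd$. For $\lambda=20\pi$ we therefore get $\mathcal Q=3(1-x_3)^3$, and there is no solution.

In the stereographic coordinate $z=(x_1+ix_2)/(1-x_3)$ we have $K=(1-x_3)^3(\mathrm{Re}\,z^3-1)$. So $\D=\{q\}$, and $q$ is ordinary of order $3$. The set $S^+$ has three components, contained in the sectors $\{|z|>1,\ |\arg z-2\pi j/3|<\pi/6\}$, $j=0,1,2$. For $\lambda\in(16\pi,20\pi)$ we have $q\in J_\lambda$, so (A3)(a) holds with $k=2$ and $Z=\{q\}$. This interval does not meet $\Gamma^*$, and Theorem \ref{thm:explicit} gives a solution.
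\end{proof}

\begin{thebibliography}{99}

\bibitem{AHWZ} M. Ahmedou, Z. Hu, H. Wang, L. Zhang, \emph{Weighted barycenter sets and singular $N$-mean field equations with arbitrary exponents}, arXiv:2611.38869.

\bibitem{BDM} D. Bartolucci, F. De Marchis, A. Malchiodi, \emph{Supercritical conformal metrics on surfaces with conical singularities}, Int. Math. Res. Not. (2011), 5625--5643.

\bibitem{BM} D. Bartolucci, A. Malchiodi, \emph{An improved geometric inequality via vanishing moments, with applications to singular Liouville equations}, Comm. Math. Phys. 322 (2013), 415--452.

\bibitem{BT} D. Bartolucci, G. Tarantello, \emph{Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory}, Comm. Math. Phys. 229 (2002), 3--47.

\bibitem{BiMi} E. Bierstone, P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

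\bibitem{BrMe} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CaLo} E. Carlen, M. Loss, \emph{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. 2 (1992), 90--104.

\bibitem{CL} W. Chen, C. Li, \emph{A priori estimates for prescribing scalar curvature equations}, Ann. of Math. 145 (1997), 547--564.

\bibitem{DDI} T. D'Aprile, F. De Marchis, I. Ianni, \emph{Prescribed Gauss curvature problem on singular surfaces}, arXiv:1612.03657.

\bibitem{DL} F. De Marchis, R. L\'opez-Soriano, \emph{Existence and non existence results for the singular Nirenberg problem}, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1507.08090.

\bibitem{DLR} F. De Marchis, R. L\'opez-Soriano, D. Ruiz, \emph{Compactness, existence and multiplicity for the singular mean field problem with sign-changing potentials}, J. Math. Pures Appl. 115 (2018), 237--267.

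\bibitem{DM} Z. Djadli, A. Malchiodi, \emph{Existence of conformal metrics with constant $Q$-curvature}, Ann. of Math. 168 (2008), 813--858.

\bibitem{Fa} A. Farina, \emph{Stable solutions of $-\Delta u=e^u$ on $\R^N$}, C. R. Math. Acad. Sci. Paris 345 (2007), 63--66.

\bibitem{KW} J. Kazdan, F. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974), 14--47.

\bibitem{LaSo} A. Lazer, S. Solimini, \emph{Nontrivial solutions of operator equations and Morse indices of critical points of min-max type}, Nonlinear Anal. 12 (1988), 761--775.

\bibitem{Li} Y.Y. Li, \emph{Harnack type inequality: the method of moving planes}, Comm. Math. Phys. 200 (1999), 421--444.

\bibitem{LiSh} Y.Y. Li, I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. 43 (1994), 1255--1270.

\bibitem{LMR} R. L\'opez-Soriano, A. Malchiodi, D. Ruiz, \emph{Conformal metrics with prescribed Gaussian and geodesic curvatures}, arXiv:1806.11533.

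\bibitem{MR} A. Malchiodi, D. Ruiz, \emph{New improved Moser--Trudinger inequalities and singular Liouville equations on compact surfaces}, Geom. Funct. Anal. 21 (2011), 1196--1217.

\bibitem{Ma} F. Malizia, \emph{Compactness of Palais--Smale sequences with controlled Morse index for a Liouville type functional}, arXiv:2409.06515.

\bibitem{PZ} W. Park, L. Zhang, \emph{Synchronized solutions for Liouville systems with sign-changing coefficients}, arXiv:2609.32812.

\bibitem{St} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

\bibitem{To} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables I}, Ann. Inst. Fourier 18 (1968), 177--240.

\bibitem{Tr} M. Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. 324 (1991), 793--821.

\bibitem{Wu} L. Wu, \emph{A complementary result on a singular mean field equation with a sign-changing potential function}, Proc. Amer. Math. Soc. 153 (2025), 4821--4826.

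\end{thebibliography}

\end{document}
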